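\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Critical percolation: Ohm's law and conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical Bernoulli percolation on an arbitrary periodic planar lattice with the box-crossing property, assuming no self-duality and no symmetry. We show that Cardy's formula holds if and only if the expected number of clusters crossing a wide conformal rectangle is asymptotically proportional to its modulus, with a constant that does not depend on its shape. The constant is then necessarily $\sqrt3/4$. In particular the formula of Hongler and Smirnov for the expected number of clusters implies Cardy's formula, which answers a question of theirs.
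\end{abstract}

\section{Introduction}

Critical percolation in the plane is expected to have the same conformally invariant scaling limit on every lattice \cite{LPS}. The standard test of this prediction is Cardy's formula for crossing probabilities \cite{Cardy}. Smirnov proved it for site percolation on the triangular lattice \cite{Smirnov}. It was recently obtained for bond percolation on the square lattice \cite{OA-square} and for Voronoi percolation \cite{OA-Voronoi}; see \cite{HM} for universality among isoradial graphs. These results concern models with a symmetry between the two colors or with a star-triangle transformation. For a model with neither, such as site percolation on $\mathbb Z^2$, the problem is open.

Hongler and Smirnov \cite{HS} computed, on the triangular lattice, the limit of another quantity: the expected number of clusters crossing a conformal rectangle, counted with certain weights. They asked whether it can take the place of crossing probabilities in a proof of conformal invariance. The difficulty is that it does not give a martingale for the interface.

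In this paper we show that it can, on every periodic lattice, and that much less than their formula is needed. Think of the expected number of crossing clusters as a conductance. The conductance of a uniform sheet is proportional to its conformal modulus, whatever its shape. We prove that if percolation obeys this \emph{Ohm's law}, only to leading order for large modulus and with an unspecified constant, then Cardy's formula holds in all domains. The converse is also true.

We do not prove Ohm's law for site percolation on $\mathbb Z^2$, so universality remains open. What we prove is that nothing else is missing: scale invariance, rotation invariance and the symmetry between the colors all follow from this one first-moment estimate.

\subsection{Earlier work}

The conductance interpretation and the value $\sqrt3/4$ come from Cardy \cite{Cardy-linking,Cardy-lectures}. Our use of periodic channels is modeled on Liv\v sic's theorem in hyperbolic dynamics \cite{Livsic}. Section \ref{sec:precompact} follows arguments familiar from \cite{CN,KS}, and the coupling in Section \ref{sec:color} is a simple relative of the one in \cite{GPS}. Describing a random curve by the sets it avoids is the method of \cite{LSW-restriction}. Lemma \ref{lem:sigma} uses color switching \cite{ADA} and was suggested by Shearer's bound \cite{Shearer}. The derivation of a differential equation from conformal invariance and locality goes back to \cite{Schramm,LSW-I}.

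\section{Notation and Setup}

\subsection{Graph and Model}

Take a locally finite triangulation of the plane that is invariant under two independent translations, its \emph{periods}. We draw its dual periodically, with polygonal edges, and call the faces of the dual \emph{cells}. Three cells meet at each vertex. Each cell is colored white ($+$) or black ($-$) independently, with probabilities that are periodic but may vary from cell to cell. The values $0$ and $1$ are allowed, so site and bond percolation on periodic planar lattices are included. We rescale the picture by a \emph{mesh} $\delta>0$.

Criticality is expressed by the \emph{box-crossing property}, which we assume throughout. It says that for some $c>0$ and each color, every large enough $2n\times n$ or $n\times 2n$ rectangle is crossed in the long direction by a path of that color with probability at least $c$. It holds at the critical point for the triangular lattice and for site and bond percolation on $\mathbb Z^2$ \cite{Russo,Kesten}. We refer to its standard consequences \cite{Grimmett} as RSW. In particular, an annulus with radii $\delta\le r<R$ contains a circuit of a given color with probability at least $1-C(r/R)^\alpha$, for some $\alpha>0$.

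A \emph{quad} $Q=(\Omega;a_1,a_2,a_3,a_4)$ is a bounded simply connected domain with four distinct prime ends in counterclockwise order. Its \emph{modulus} $m=m(Q)$ is defined by the existence of a conformal map $\varphi_Q$ from $R_m=(0,m)\times(0,1)$ onto $\Omega$ that sends $0,m,m+i,i$ to $a_1,\dots,a_4$. This map names the bottom, right, top and left sides of $Q$. The quad $Q^\perp=(\Omega;a_4,a_1,a_2,a_3)$ has modulus $1/m$, and its right side is the bottom of $Q$. We write $Q_n\to Q$ if the domains are uniformly bounded, $m(Q_n)\to m(Q)$ and $\varphi_{Q_n}\to\varphi_Q$ locally uniformly.

A quad is \emph{discrete} if its domain is the interior of a union of cells and its marked points are midpoints of edges. We write $Q_\delta$ for any discrete quads of mesh $\delta$ that converge to $Q$ as $\delta\to0$. By Proposition \ref{prop:stable} the choice does not matter.

\subsection{Observables}

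In a discrete quad, a \emph{crossing} is a monochromatic path of cells from the bottom to the top, and a \emph{crossing cluster} is a cluster that contains one. The colors of the crossing clusters, read from left to right, form a word $S(Q)$, possibly empty. Its letters alternate. The first crossing cluster touches the left side and the last one touches the right side.

An \emph{interface} is a path of edges separating white cells of the domain from black ones. A \emph{chord} is an interface with both ends on the boundary. A chord from the bottom to the top is a \emph{crossing chord}, and its \emph{type} is the color on its right. Crossing chords correspond to pairs of consecutive letters of $S$. We denote by
\begin{itemize}
\item $M(Q)$ the number of white crossing clusters;
\item $N^s(Q)$ the number of crossing chords of type $s\in\{+,-\}$;
\item $N(Q)=N^+(Q)+N^-(Q)$ their total number, so that $|M-N/2|\le1$.
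\end{itemize}
Whether a given path is an interface depends only on the cells adjacent to it. To \emph{reveal} an interface means to reveal these cells.

Define $\lambda\in(0,1)$ by requiring $Q$ to be conformally equivalent to $(\mathbb H;0,\lambda,1,\infty)$, and put
\[
\ell(m)=\frac1\pi\log\frac1{1-\lambda},\qquad
F(\lambda)=\frac{\int_0^\lambda (x(1-x))^{-2/3}\dd x}{\int_0^1 (x(1-x))^{-2/3}\dd x}.
\]
The number $\ell(m)$ is the mass of the Brownian excursions from the bottom to the top of $Q$ \cite{Lawler}. In terms of Jacobi's theta function, $\ell'(m)=\theta_4(e^{-\pi m})^4$. Hence
\begin{equation}\label{eq:ell}
0<\ell'<1,\qquad \ell(m)=m+O(1),\qquad \ell(1)=\frac{\log2}{\pi}.
\end{equation}

The weighted number of clusters in \cite{HS} is our $N$. Theorem 1 and Corollary 2 of \cite{HS} give, for site percolation on the triangular lattice and Jordan quads,
\begin{equation}\label{eq:HS}
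\lim_{\delta\to0}\E N(Q_\delta)=\frac{\sqrt3}{2}\,\ell(m(Q)).
\end{equation}
(The constant is the one in Theorem 1 and Proposition 1 of \cite{HS}. The first display of their Section 3.2 has a misprint.)

\section{Conformal invariance and main result}

\subsection{Limit of the observables}

\begin{theorem}\label{thm:main}
For Bernoulli percolation on a periodic planar lattice with the box-crossing property, the following statements are equivalent.
\begin{enumerate}
\item[(i)] \emph{Ohm's law.} There is a constant $\sigma>0$ such that
\[
\limsup_{\delta\to0}\left|\frac{\E M(Q_\delta)}{m(Q)}-\sigma\right|\longrightarrow0
\qquad\text{as } m(Q)\to\infty,
\]
uniformly over polygonal quads $Q$.
\item[(ii)] \emph{The Hongler--Smirnov formula.} Equation \eqref{eq:HS} holds for every quad.
\item[(iii)] \emph{Cardy's formula.} For every quad, the probability that $Q_\delta$ has a white crossing converges to $F(\lambda)$.
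\end{enumerate}
When they hold, $\sigma=\sqrt3/4$.
\end{theorem}

The only conformal invariance result used in the proof is \eqref{eq:HS} for the triangular lattice, whose proof in \cite{HS} does not rely on Cardy's formula. So the theorem answers the question in Section 3.3.1 of \cite{HS}.

\begin{corollary}
On the triangular lattice, Cardy's formula can be deduced from the convergence of the expected number of clusters, without using \cite{Smirnov} or $SLE$.
\end{corollary}

\begin{remark}
The proof uses (i) only for channels obtained by chaining translates of a fixed polygon, and it works along any sequence of meshes. The theorem applies to each periodic drawing of the lattice. For a lattice without symmetries, (i) therefore also detects the drawing in which the limit is conformally invariant, if there is one.
\end{remark}

\subsection{Open questions}

\subsubsection{Does Ohm's law hold for site percolation on $\mathbb Z^2$?}
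One has to show that a thin channel has the same number of crossing clusters per unit of modulus however it bends or narrows. The value of this number is not needed.

\subsubsection{Is a one-sided bound enough?}
Lemma \ref{lem:sigma} shows that a conductivity independent of the shape cannot exceed $\sqrt3/4$. We do not know whether the bound $\E M\ge(\sqrt3/4-o(1))\,m$ alone implies Cardy's formula.

\section{Outline of the proof}

The implication (ii)$\Rightarrow$(i) follows from \eqref{eq:ell}, and (iii)$\Rightarrow$(ii) is proved at the end of Section \ref{sec:ident}. The proof of (i)$\Rightarrow$(iii) has the following parts.
\begin{itemize}
\item The law of $S(Q_\delta)$ has subsequential limits, which are continuous in $Q$. We fix one of them (Section \ref{sec:precompact}).
\item An error in a single quad would accumulate along a periodic channel. This upgrades (i) to the exact identity $\E N=2\sigma\ell(m)$ (Section \ref{sec:channels}).
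\item Gluing two domains through a narrow corridor shows that $\E N^+=\E N^-$ (Section \ref{sec:color}).
\item Knowing $\E N^s$ in all subdomains determines the intensity measure of the chords, which is therefore conformally invariant (Section \ref{sec:restriction}).
\item Crossing probabilities solve a linear system built from this measure. The system is a contraction, so they are conformally invariant too (Section \ref{sec:contraction}).
\item Exploring an interface for a short time identifies them (Section \ref{sec:ident}).
\end{itemize}

\section{Precompactness}\label{sec:precompact}

Let $Q_n\to Q$ be discrete quads with meshes tending to $0$. In this section we transport the coloring to the rectangle by $\varphi_{Q_n}$ and measure distances there. A \emph{crosscut} is a path with both ends on the boundary.

\begin{lemma}\label{lem:crosscut}
Given $\rho,\eta>0$, there is $\eps>0$ such that the following holds for large $n$ and every $z$ within distance $\eps$ of the boundary. With probability at least $1-\eta$, the ball $B(z,\rho)$ contains a white crosscut and a black crosscut, each separating $B(z,2\eps)$ from the complement of $B(z,\rho)$.
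\end{lemma}

\begin{proof}
By Wolff's lemma \cite{Pommerenke}, some crosscut separates $B(z,2\eps)$ from the center of the rectangle and has an image of Euclidean length $r\le C|\log\eps|^{-1/2}$. Consider the Euclidean annulus with radii $r$ and $R$ around this image. By RSW it contains circuits of both colors with probability at least $1-C(r/R)^\alpha$. Each circuit contains a crosscut of $Q_n$ that separates the short crosscut from the center. By Beurling's estimate, if $R$ is small in terms of $\rho$, such a crosscut cuts off a part of the rectangle of diameter less than $\rho$. Choose $R$ first and then $\eps$.
\end{proof}

\begin{lemma}\label{lem:near}
In the same setting, suppose that we have revealed an interface $\gamma$ ending at $z$. Suppose that $\gamma$ extends to a simple crosscut $\Gamma$ by adding an arc inside $B(z,\eps)$ at $z$ and an arc outside $B(z,\rho)$ at its other end. Then, with conditional probability at least $1-\eta$, the interface continued from $z$ reaches the boundary before leaving $B(z,\rho)$.
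\end{lemma}

\begin{proof}
Resample the revealed cells and apply Lemma \ref{lem:crosscut} to the new coloring. The curve $\Gamma$ divides the rectangle into a white side and a black side. In the original coloring, the white crosscut is still white where it runs on the white side, and likewise for black. Inside $B(z,\rho)$ the continuation can change sides only in $B(z,\eps)$. To escape it would have to pass through the crosscut that has the color of its side, which is impossible.
\end{proof}

Near a straight piece of boundary the same proof works in Euclidean coordinates, with $\eta=C(\eps/\rho)^\alpha$.

\begin{proposition}\label{prop:stable}
If $Q_n$ and $Q_n'$ have the same mesh and both converge to $Q$, then $\Prob[S(Q_n)\ne S(Q_n')]\to0$. The length of $S(Q_n)$ has exponential tails, uniformly in $n$.
\end{proposition}

\begin{proof}
Fix $\rho>0$. By RSW and Lemma \ref{lem:crosscut}, the rectangle is covered by finitely many balls, each of which is joined to distance $\rho/4$ by a white path with probability at most $1/2$. If $2k$ interfaces go from such a ball to distance $\rho/2$, there are $k$ disjoint white paths of this kind. By the BK inequality, the number of disjoint interfaces of diameter at least $2\rho$ has exponential tails. This gives the second assertion.

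Apply Lemma \ref{lem:crosscut} at two scales. For small $\rho$, with probability close to $1$, each corner is cut off by a small white crosscut lying at distance at least $8\rho$ from it, which is in turn cut off by a small black crosscut. Call a chord \emph{essential} if it lies outside the four white crosscuts and its ends are on different sides.

The essential chords determine $S(Q_n)$. Indeed, if $Q_n$ has crossing chords, they are essential and give the word. If $Q_n^\perp$ has one, the word is empty. Otherwise the word has one letter, the color on the outer side of the outermost chord around a corner. Such an essential chord exists, since there is one between the white and the black crosscut.

Let $\eps\ll\rho$. Choose a discrete quad $P_n$, contained in both $Q_n$ and $Q'_n$, that approximates the rectangle shrunk by $\eps/2$. The description above applies to $P_n$ as well. The white crosscuts divide the layer $Q_n\setminus P_n$ into four parts, one along each side. So every essential chord of $Q_n$ contains an essential chord of $P_n$.

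Conversely, the ends of an essential chord of $P_n$ are at least $2\rho$ apart. The expected number of chords of $P_n$ with this property is bounded independently of $\eps$. Apply Lemma \ref{lem:near} to each of them. For small $\eps$, with probability close to $1$, they all reach the boundary of $Q_n$ within distance $\rho/2$ at both ends. The essential chords of $P_n$ and $Q_n$ are then in a bijection that preserves sides, order and colors. Hence $S(Q_n)=S(P_n)$, and the same argument applies to $Q_n'$.
\end{proof}

The proposition says that the law of $S$ is asymptotically equicontinuous in the quad. By the Arzel\`a--Ascoli argument, every sequence of meshes has a subsequence along which the law of $S(Q_\delta)$, with all its moments, converges for every $Q$ and every choice of $Q_\delta$. The limit is continuous in $Q$ and invariant under translations. The convergence is uniform on compact families of quads.

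From now on $\delta\to0$ along such a subsequence. An expression such as $\E N(Q)$, without $\delta$, denotes the limit.

\section{Periodic channels}\label{sec:channels}

\begin{proposition}\label{prop:sum}
If Ohm's law holds, then $\E N(Q)=2\sigma\,\ell(m(Q))$ for every quad.
\end{proposition}

\begin{proof}
By continuity we may assume that $Q$ is a polygon and that its marked points are not vertices. At each $a_j$ attach to the outside a straight tentacle of fixed length and small width $\eta$. Let $Q^\eta$ be the resulting quad, marked at the ends of the tentacles. Then $Q^\eta\to Q$ as $\eta\to0$.

Choose two points $x,x'$ on either side of $Q$ and far from it, with $x'-x$ in the direction of a period. For $i\in\{1,2\}$ choose a corridor $C_i$ of width $\eta$ from $x$ to the end of tentacle $i$. For $j\in\{3,4\}$ choose a corridor $C_j$ from the end of tentacle $j$ to $x'$. The central lines of the corridors do not depend on $\eta$, and near $x$ and $x'$ they are straight and parallel to $x'-x$. Since $a_1,a_2$ are adjacent, we can arrange that for each pair $(i,j)$, the union of $k$ successive translates of $C_i\cup Q^\eta\cup C_j$ by $x'-x$ is a simple polygon. Call it $Q^k_{ij}$, with its two ends as left and right sides. We discretize it so that the $k$ copies are exact translates.

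Cut $Q_{ij}^k$ at the translates of $x$ and at the middles of the tentacles $i$ and $j$. Each cut is at the center of a straight stretch of fixed length. Assign each crossing chord to the piece that contains its bottom end. By RSW and the BK inequality, the expected number of chords that travel along a quarter of a given stretch is $O(e^{-c/\eta})$. Any other chord stays in its piece and the adjacent stretches, and its presence is determined there. Therefore, at each small mesh,
\[
\E N(Q^k_{ij})=k\left(n_{ij}+b_i+b_j+O(e^{-c/\eta})\right)+O_\eta(1).
\]
Here $n_{ij}$ is the expected number of chords of $Q^\eta$ that separate its marked points $i$ and $j$. The term $b_i$ depends only on $i$. It is the contribution of the corridor piece, minus that of the outer half of tentacle $i$, which is already included in $n_{ij}$.

In the combination $n_{13}+n_{24}-n_{14}-n_{23}$, a chord that separates $\{1,4\}$ from $\{2,3\}$ is counted twice, and every other chord cancels. Letting $\delta\to0$, we get
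\begin{equation}\label{eq:alt}
\E\left[N(Q^k_{13})+N(Q^k_{24})-N(Q^k_{14})-N(Q^k_{23})\right]
=2k\,\E N(Q^\eta)+O(ke^{-c/\eta})+O_\eta(1).
\end{equation}
Brownian excursions have the same two properties. The measure of those staying in a subdomain does not depend on the rest of the domain, and those traveling along a quarter of a stretch have mass $O(e^{-c/\eta})$. So \eqref{eq:alt} also holds with $\E N(\cdot)$ replaced by $2\sigma\ell(m(\cdot))$.

For fixed $\eta$, the modulus of $Q^k_{ij}$ is of order $k$. By Ohm's law and \eqref{eq:ell}, the left-hand sides of the two identities differ by $o(k)$. Dividing by $k$ and letting $k\to\infty$ gives
\[
\E N(Q^\eta)=2\sigma\ell(m(Q^\eta))+O(e^{-c/\eta}).
\]
Now let $\eta\to0$.
\end{proof}

\section{Color symmetry}\label{sec:color}

The two types of chords alternate along a channel, so counting in channels cannot distinguish them. This section separates them.

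\begin{proposition}\label{prop:color}
If $\E N(Q)=2\sigma\ell(m(Q))$ for every quad, then $\E N^+(Q)=\E N^-(Q)$ for every quad.
\end{proposition}

Let $J$ and $I$ be disjoint closed boundary arcs of a polygon $D$. Let $K^s(D;J,I)$ be the limiting expected number of chords from $J$ to $I$ with color $s$ on their right. Let $H(D;J,I)$ be $\sigma$ times the mass of the Brownian excursions from $J$ to $I$. By assumption we can write
\[
K^\pm=(1\pm u)H,
\]
and $u$ changes sign when $J$ and $I$ are exchanged. We want to show that $u=0$.

\subsection{Passing through a narrow opening}

Rotate the plane so that a period is horizontal, and fix a discrete upper half-plane invariant under it. Suppose that $I$ is a segment inside a side of $D$ lying on the real line, with $D$ above it. We discretize $D$ so that it agrees with the discrete half-plane near $I$.

Let $V$ be a polygon that begins with a vertical corridor of width $r$, hanging below a segment $W$ of the real line. Let $J'$ be a boundary arc of $V$ beyond this corridor, and put $Z=H(V;W,J')$. For each horizontal period $v$ of the rescaled lattice with $W+v\subset I$, glue $V+v$ to $D$ along $W+v$. We assume that they do not overlap. Let $X^s$ be $\delta$ times the sum, over these $v$, of the expected number of chords from $J$ to $J'+v$ with color $s$ on their right.

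\begin{lemma}\label{lem:forget}
As $\delta\to0$ and then $r\to0$,
\[
X^s=K^s(D;J,I)\,G^s+o(rZ),
\]
where $0\le G^s\le CrZ$ and $G^s$ does not depend on $(D;J,I)$. The error is uniform in $V$.
\end{lemma}

\begin{proof}
A chord counted in $X^s$ begins with a chord $\gamma$ of $D$, from $J$ to a point $z$ of $W+v$. Condition on $\gamma$. If the interface goes on to $J'+v$, then $V+v$ contains a chord from $W+v$ to $J'+v$. This event has probability at most $2Z+o(1)$ and depends only on the cells of $V+v$.

The interface might also come back into $D$ and reach distance $Rr$ from $z$, where $R$ is a large constant. As in Lemma \ref{lem:near}, this is prevented by half-circuits of both colors around $W+v$ in $D$. These are independent of the cells of $V+v$ and exist with probability at least $1-CR^{-\alpha}$.

There are $O(r/\delta)$ values of $v$ with $z\in W+v$. So, up to an error $O(R^{-\alpha}rZ)$ and a negligible contribution from the two ends of $I$,
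\[
X^s=\E\sum_\gamma Y(\gamma),\qquad 0\le Y\le CrZ .
\]
The sum is over the chords counted by $K^s(D;J,I)$. The weight $Y$ depends only on the \emph{trace} of $\gamma$, by which we mean the point $z$ and the colored cells revealed within distance $Rr$ of $z$, up to translation.

Stop each chord started on $J$ when it first enters $I\times[0,\rho]$. By RSW and Lemma \ref{lem:near}, when $\rho$ is small the expected number of stopped chords of type $s$ is close to $K^s(D;J,I)$. Moreover nearly all of them enter away from the ends of $I$ and finish within distance $\sqrt\rho$ of their entrance point. It is therefore enough to show the following: two such stopped chords of the same type, in possibly different domains, can be continued so that their traces agree with probability close to $1$. We can then take for $G^s$ the mean of $Y$ starting from one fixed stopped chord.

Fix a large $\Lambda$ and make successive attempts at the heights $h=\rho,\rho/\Lambda,\rho/\Lambda^2,\dots$. In each attempt both interfaces have just reached height $h$ for the first time. Translate them by periods so that their tips are within $O(\delta)$ of the point $ih$. Say that their white side is the one toward negative abscissae; otherwise exchange the colors below. Continue both to height $h/\Lambda$, using one new coloring for all the cells that each has not yet revealed. Consider the event that the new coloring contains the following three paths, the first two in tubes of width $h/100$.
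\begin{itemize}
\item A black path rises from the real line at abscissa $h/4$, and then makes slightly more than a half-turn over the tip, at radius $h/4$.
\item A white path rises from the real line at abscissa $-h/8$, and then makes slightly more than a half-turn over the tip, in the other direction and at radius $h/8$.
\item A white path, at heights between $h/2$ and $3h/4$, goes from the second path to a cell adjacent to the first.
\end{itemize}
This event has probability at least some $c>0$, independent of $\Lambda$. To see this, reveal the outermost black path in its tube, and use RSW and the Harris inequality for the two white paths.

On this event the two rising paths attach to the black and to the white side of either past. Both interfaces are thus forced down between them. They can pass the third path only through the edge where it meets the black one, and they pass there exactly once. From then on they coincide.

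Call the attempt successful if, on reaching height $h/\Lambda$, the interfaces are at the same edge and have revealed the same cells below height $h/3$. We have just seen that this has probability at least $c$. After a failure we make the next attempt. After a success we continue with a common coloring. The interfaces then stay together unless they return to height $h/3$, which by Lemma \ref{lem:near} has probability at most $C\Lambda^{-\alpha}$.

With $k$ attempts, and for $Rr<\rho\Lambda^{-k}/3$, the traces agree except with probability $(1-c)^k+C\Lambda^{-\alpha}+C\rho^{\alpha/2}$. This can be made arbitrarily small.
\end{proof}

\subsection{Gluing two domains}

\begin{proof}[Proof of Proposition \ref{prop:color}]
Suppose that $u(D;J,I)\neq0$ for some triple. By continuity we may assume that the sides of $D$ are parallel to the two periods. Since $K^\pm$ is additive in $I$, we may also assume that $I$ is a very short segment inside one side, placed as in Lemma \ref{lem:forget}. Call this triple $T_1$.

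Let $T_2$ consist of a small square inside $D$, standing on $I$, and two disjoint subsegments of $I$. Exchanging the subsegments changes the sign of $u(T_2)$, so we can order them so that $u(T_2)\ne u(T_1)$. Write $K^s_i$, $H_i$, $u_i$ for the values at $T_i$.

Take a distant translate of the picture, and join the two copies of $I$ by a corridor of width $r$ running outside both copies of $D$. Attach $T_i$ to its first end and the copy of $T_j$ to its second end. Slide each domain horizontally, so that the opening runs over its segment. Let $X_{ij}^s$ be $\delta^2$ times the sum, over both positions, of the expected number of chords that go from the first arc $J$ to the second with color $s$ on their right.

As $\delta\to0$, the sum $X^+_{ij}+X^-_{ij}$ becomes a constant multiple of the integral over the two positions of an excursion mass. By the boundary Harnack principle, as $r\to0$ this mass factorizes. It is asymptotic to a constant depending only on the corridor, times the excursion densities of the two domains at the two openings. Hence
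\begin{equation}\label{eq:fact}
X^+_{ij}+X^-_{ij}=(1+o(1))\,A_r\,H_iH_j
\end{equation}
for some $A_r>0$ independent of $i$ and $j$.

Now apply Lemma \ref{lem:forget} at either end, with $V$ made of the corridor and the other domain. The errors are $o(A_r)$. Indeed, the harmonic measure of $J'$, seen from depth $r$ in the corridor, is at least $cZ$. By Harnack's inequality the same bound holds at height $r$ above the opening. So the excursions from $J$ to $J'$ have mass at least $crZ$.

Let $x^s_{ij}$ be a subsequential limit of $X^s_{ij}/A_r$. By the lemma at the first end, the columns of this matrix are proportional to $(K_i^s)_i$. By the lemma at the second end, where the chord is traversed backward, its rows are proportional to $(K_j^{-s})_j$. So $x_{ij}^s=g^sK^s_iK_j^{-s}$ with $g^s\ge0$, and \eqref{eq:fact} becomes
\[
g^+(1+u_i)(1-u_j)+g^-(1-u_i)(1+u_j)=1,\qquad i,j\in\{1,2\}.
\]
Add the equations with $i=j$ and subtract the other two. This gives
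\[
(g^++g^-)(u_1-u_2)^2=0.
\]
Thus $g^+=g^-=0$, which contradicts the previous equation.
\end{proof}

\section{Restriction}\label{sec:restriction}

From now on we assume that
\begin{equation}\label{eq:oriented}
\E N^+(Q)=\E N^-(Q)=\sigma\,\ell(m(Q))\qquad\text{for every quad.}
\end{equation}
We have shown that this follows from Ohm's law. On the triangular lattice it holds with $\sigma=\sqrt3/4$, by \eqref{eq:HS} and the symmetry of the colors.

\subsection{The intensity measure of the chords}

Let $\gamma$ be a crossing chord of type $s$ in a discrete quad. Remove the cells adjacent to $\gamma$. The component that contains the right side is again a discrete quad, the \emph{remainder} $Q_\gamma$, whose left side runs along the removed cells. If a removed cell touches the right side, we say that the remainder is degenerate and has the empty word.

Given that $\gamma$ is a chord, or that it is the first chord of its type, the coloring of $Q_\gamma$ is independent percolation. The letters of $S(Q)$ that follow the cluster on the right of $\gamma$ are those of $S(Q_\gamma)$, with the first one erased if it equals $s$.

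An \emph{end} of $R_m$ is the closed part $B$ of the rectangle lying to the right of a polygonal crosscut from the bottom to the top. We consider relatively open subsets $U$ of the closed rectangle that are increasing unions of ends. Each of them is a quad with the same right side as $R_m$. So is each $R_m\setminus B$, with the crosscut as its right side.

\begin{lemma}\label{lem:nu}
There is a unique finite measure $\nu_m$ on such sets $U$ with
\begin{equation}\label{eq:avoid}
\nu_m\{U\supset B\}=\sigma\,\ell(m(R_m\setminus B))\qquad\text{for every end }B.
\end{equation}
Let $f_\delta$ be functions of a discrete quad, uniformly bounded on the remainders, such that $f_\delta(P_\delta)\to f(P)$ whenever $P_\delta\to P$. Then for either type and every quad $Q$ of modulus $m$,
\[
\E\sum_\gamma f_\delta\big((Q_\delta)_\gamma\big)\longrightarrow\int f(\varphi_Q U)\,\nu_m(\mathrm dU).
\]
\end{lemma}

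\begin{proof}
Let $B_\delta$ be a union of cells approximating $\varphi_Q(B)$. The chords whose remainder contains $B_\delta$ are exactly the crossing chords of $Q_\delta\setminus B_\delta$. By \eqref{eq:oriented}, their expected number converges to the right-hand side of \eqref{eq:avoid}. As $B$ shrinks to the right side, this tends to the total mass $\sigma\ell(m)$. So degenerate and nearly degenerate remainders are negligible.

Pull the remainders back to the rectangle. Their closed complements lie in a compact space for the Hausdorff distance, so the intensity measures have subsequential limits. To a limiting closed set we associate the component $U$ of its complement that contains the right side. By Carath\'eodory's theorem, applied after reflection in the bottom and the top, Hausdorff convergence implies that the remainders converge as quads to $\varphi_QU$.

The right-hand side of \eqref{eq:avoid} is continuous in $B$, so \eqref{eq:avoid} holds for each subsequential limit. The events $\{U\supset B\}$ are stable under intersection and generate the $\sigma$-field. Hence the limit is unique.
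\end{proof}

Note that $\nu_m/\sigma$ depends neither on the lattice nor on the shape of $Q$.

\subsection{The number of chords of one type}

\begin{lemma}\label{lem:moments}
The limiting law of $N^s(Q)$ depends only on $\sigma$ and $m(Q)$. Its $k$-th factorial moment is $\sigma^k$ times a universal function of $m(Q)$.
\end{lemma}

\begin{proof}
Two chords of the same type are adjacent to disjoint sets of cells. So the probability that $k$ given paths are all chords of type $s$ is either zero or the product of the individual probabilities. Thus
\[
\mu_k(Q):=\E\binom{N^s(Q)}{k}\le\frac{(\sigma\ell(m))^k}{k!},
\]
and these moments determine the law.

The chords of type $s$ to the right of a chord $\gamma$ of type $s$ are those of $Q_\gamma$. Summing over the first chord of a $k$-tuple, we get
\[
\mu_k(Q)=\int\mu_{k-1}(\varphi_QU)\,\nu_m(\mathrm dU).
\]
The claim follows by induction on $k$.
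\end{proof}

In particular $q(m):=\Prob[N^s(Q)\ge1]$ depends only on the modulus. The remainder of the \emph{first} chord of type $s$ contains an end exactly when the remainder of some chord of type $s$ does. So the proof of Lemma \ref{lem:nu} applies to the first chord as well. It gives a measure $\rho_m\le\nu_m$, of total mass $q(m)\le 1$, which is characterized by
\[
\rho_m\{U\supset B\}=q(m(R_m\setminus B)).
\]
This measure does not depend on the shape of $Q$ either.

\begin{lemma}\label{lem:sigma}
We have $\sigma\le\sqrt3/4$.
\end{lemma}

\begin{proof}
Suppose that $\theta:=\sqrt3/(4\sigma)<1$, and take $Q=R_m$. Keep each chord of type $+$ independently with probability $\theta$. This multiplies the $k$-th factorial moment by $\theta^k$. By Lemma \ref{lem:moments}, the number of kept chords has the limiting law of $N^+$ on the triangular lattice. Write $\Prob_\triangle$ for that model. Since $(1-\theta)^n$ is decreasing in $n$,
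\begin{equation}\label{eq:thin}
\frac{\Prob_\triangle[N^+=1]}{\Prob_\triangle[N^+=0]}
=\frac\theta{1-\theta}\,\frac{\E[N^+(1-\theta)^{N^+}]}{\E[(1-\theta)^{N^+}]}
\le\frac\theta{1-\theta}\,\E N^+=O(m).
\end{equation}
We show that the left-hand side is in fact at least $cm^2$.

On the triangular lattice, at a fixed small mesh, reveal the leftmost crossing of either color, then the leftmost one to its right, and so on. Let $L$ be the number of crossings found. At each step the two colors play the same role and the region on the right is unexplored. So given $L$, the colors found are independent and fair. The word $S$ is obtained from them by merging repeated letters. Considering words of length at most two, and the word $(+,-,+,-)$, we get
\[
\Prob_\triangle[N^+=0]\le\E_\triangle\left[(2L+1)2^{-L}\right],\qquad
\Prob_\triangle[N^+=1]\ge\E_\triangle\left[\tbinom{L-1}{3}2^{-L};\,L\ge4\right].
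\]
The law of $L$ weighted by $2^{-L}$ is its conditional law given that there is no black crossing. On that event, $L$ is at least the number of squares with a white crossing, in any row of disjoint squares of side $1$ inside $R_m$. The event is increasing in the white cells. By the Harris inequality and RSW, for large $m$ we have $L\ge cm$ with conditional probability at least $1/2$. So the ratio of the two bounds is at least $cm^2$, uniformly in the mesh. This contradicts \eqref{eq:thin}.
\end{proof}

\section{Conformal invariance}\label{sec:contraction}

The previous section only controls chords of one type, which never touch each other. Crossing probabilities depend on how chords of opposite types touch. We reach them through a linear system. For $s\in\{+,-\}$ put
\begin{align*}
\pi^s(Q)&=\Prob[S(Q)\text{ contains } s],\\
e^s(Q)&=\Prob[S(Q)\text{ ends with } s],\\
d^s(Q)&=\Prob[S(Q)\text{ ends with $s$ and has at least two letters}].
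\end{align*}

\subsection{Linear relations}

\begin{lemma}\label{lem:system}
There are constants $t^+,t^-$ such that, for every quad $Q$ of modulus $m$,
\begin{align}
\pi^s(Q)&=1-\pi^{-s}(Q^\perp),\label{eq:dual}\\
d^s(Q)&=\int\left(1-\pi^{-s}(\varphi_QU)\right)\nu_m(\mathrm dU),\label{eq:last}\\
\pi^s(Q)&=q(m)+e^s(Q)-\int e^s(\varphi_QU)\,\rho_m(\mathrm dU),\label{eq:first}\\
e^s(Q)&=\pi^s(Q)-d^{-s}(Q),\label{eq:thinq}\\
e^s(Q)&=t^s-d^s(Q^\perp).\label{eq:tripod}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:dual} is planar duality. For \eqref{eq:last}, note that a chord of type $s$ is the last crossing chord exactly when its remainder has no crossing of color $-s$. For \eqref{eq:thinq}, a word that contains $s$ and does not end with $s$ has at least two letters and ends with $-s$.

For \eqref{eq:first}, the word contains $s$ in two disjoint cases. Either there is a chord of type $-s$, which has probability $q(m)$. Or there is none and the word ends with $s$. When there is such a chord, the word ends with $s$ exactly when the word of the remainder of the first one does.

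It remains to prove \eqref{eq:tripod}. Three boundary points cut the boundary into three arcs, and at most one cluster touches all three. Let $t^s(a_1,a_2,a_3)$ be the probability that there is such a cluster and that it has color $s$. For the points $a_1,a_2,a_3$, this cluster touches the bottom, the right side, and the top or the left side. If it touches the top, it is the last crossing cluster of $Q$. Otherwise it is the last crossing cluster of $Q^\perp$, and not the only one. So
\[
t^s(a_1,a_2,a_3)=e^s(Q)+d^s(Q^\perp).
\]
In the same way,
\[
t^s(a_4,a_1,a_2)=\Prob[S(Q)\text{ starts with }s]+d^s(Q^\perp).
\]
Since the letters alternate, the difference of these two quantities is $\E N^s(Q)-\E N^{-s}(Q)$, which vanishes by \eqref{eq:oriented}. So moving one of the three points does not change $t^s$, and $t^s$ depends only on the domain.

Now let two of the points merge. By Lemma \ref{lem:crosscut}, with probability close to $1$ they are surrounded by small crosscuts of both colors. The cluster in question then lies in a small neighborhood of them and is determined there. Hence $t^s$ is the same for two polygons that agree near a boundary point. By translation invariance, it is the same for all polygons that lie locally above a horizontal side. These are dense, so $t^s$ is constant.
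\end{proof}

\subsection{Contraction}

\begin{proposition}\label{prop:conf}
The crossing probability $\pi^s(Q)$ depends only on the modulus of $Q$.
\end{proposition}

\begin{proof}
Let $\Delta\le1$ be the supremum of $|\pi^s(Q)-\pi^s(Q')|$ over both colors and all pairs of quads with equal moduli. By \eqref{eq:dual} it is enough to take the supremum over $m\ge1$. Put $h=\sigma\ell(1)$.

Let $Q$ and $Q'$ have modulus $m$. For every $U$, the quads $\varphi_QU$ and $\varphi_{Q'}U$ have equal moduli. Since $\nu_m$ has mass $\sigma\ell(m)$, equation \eqref{eq:last} gives
\[
|d^s(Q)-d^s(Q')|\le h\Delta\qquad\text{if } m\le1.
\]
Using \eqref{eq:tripod} for $m\ge1$ and \eqref{eq:thinq} for $m<1$, we deduce
\[
|e^s(Q)-e^s(Q')|\le\left(h+\mathbf 1_{\{m<1\}}\right)\Delta .
\]
Take $m\ge1$ and insert this in \eqref{eq:first}. As $\rho_m$ has mass at most $1$ and $\rho_m\le\nu_m$,
\[
|\pi^s(Q)-\pi^s(Q')|\le\left(2h+\nu_m\{m(U)<1\}\right)\Delta .
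\]
If $U$ contains the rightmost unit square of $R_m$, then $m(U)\ge1$. So by \eqref{eq:avoid} and \eqref{eq:ell},
\[
\nu_m\{m(U)<1\}\le\sigma\left(\ell(m)-\ell(m-1)\right)\le\sigma,
\]
where $\ell(0)=0$. With Lemma \ref{lem:sigma} we conclude that
\[
\Delta\le\frac{\sqrt3}{4}\left(1+\frac{2\log2}{\pi}\right)\Delta\le0.63\,\Delta .
\]
Hence $\Delta=0$.
\end{proof}

\section{Identification of the limit}\label{sec:ident}

By Proposition \ref{prop:conf} we can write $\pi^+(Q)=f(\lambda)$ with $f$ continuous. By RSW, $f(0+)=0$ and $f(1-)=1$.

\begin{proposition}\label{prop:cardy}
We have $f=F$.
\end{proposition}

\begin{proof}
Map a discretized half-disc conformally onto $\mathbb H$. Let the marked points correspond to $0$ and to $y=(y_1,y_2,y_3)$, with $y_3<0<y_1<y_2$. Write $\Psi(y)$ for the limiting crossing probability.

Explore the interface from $0$, treating the bottom side as white and the left side as black. Stop just before revealing a cell that is not contained in the half-disc of radius $r$ around $0$, where $r$ is small. Given the exploration, the white crossing event is the white crossing event of the unexplored quad, with its first marked point moved to the tip.

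Let $g$ be the conformal map from the unexplored domain onto $\mathbb H$ with $g(z)=z+2t/z+O(|z|^{-2})$ at infinity, and let $w$ be the image of the tip. The law of $(g,w)$ does not depend on $y$. The unexplored quads form a precompact family. So for a subsequential limit of this law,
\[
\Psi(y)=\E\,\Psi\big(g(y_1)-w,\;g(y_2)-w,\;g(y_3)-w\big).
\]
We have $w=O(r)$ and $t=O(r^2)$. Away from $0$, we have $g(z)=z+2t/z+O(r^3)$, together with its derivatives \cite{Lawler}. By RSW the interface reaches height $r/2$ with probability bounded below, so $\E t\ge cr^2$.

Put $\mathcal D=\sum_i\partial_{y_i}$. Expanding in the sense of distributions gives
\[
-\E[w]\,\mathcal D\Psi+\tfrac12\E[w^2]\,\mathcal D^2\Psi+2\E[t]\sum_i y_i^{-1}\partial_{y_i}\Psi=O(r^3).
\]
Since $f$ is not constant, $\mathcal D\Psi\ne0$, and therefore $\E w=O(r^2)$. Divide by $\E t$ and let $r\to0$ along a subsequence. For some constants $\beta$ and $\kappa$ we get
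\[
\beta\,\mathcal D\Psi+\frac\kappa2\mathcal D^2\Psi+2\sum_iy_i^{-1}\partial_{y_i}\Psi=0 .
\]
The function $\Psi$ is homogeneous of degree $0$. So the first term has degree $-1$ and the others have degree $-2$, which forces $\beta=0$.

Let $\psi(x)$ be the cross-ratio $\lambda$ as a function of the position $x$ of the first marked point. It is a M\"obius map sending $y_1,y_2,y_3$ to $0,\infty,1$. In what follows its derivatives are taken at $x=0$. We have $\mathcal D^2\Psi=\psi'^2f''+\psi''f'$. With $P(x)=\prod_i(x-y_i)$, the M\"obius invariance of $\lambda$ gives
\[
\sum_iy_i^{-1}\partial_{y_i}\lambda=\frac{P'(0)}{P(0)}\,\psi'
=\frac{1-2\lambda}{\lambda(1-\lambda)}\,\psi'^2-\frac32\psi''.
\]
The second equality holds because $\psi(1-\psi)$ is a constant multiple of $P\psi'^{3/2}$. The equation becomes
\[
\frac\kappa2f''+\frac{2(1-2\lambda)}{\lambda(1-\lambda)}f'+\left(\frac\kappa2-3\right)\frac{\psi''}{\psi'^2}\,f'=0 .
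\]
The ratio $\psi''/\psi'^2$ can be varied while $\lambda$ stays fixed, so $\kappa=6$. Then $f'$ is a multiple of $(\lambda(1-\lambda))^{-2/3}$, and the values at $0$ and $1$ give $f=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Propositions \ref{prop:sum} and \ref{prop:color} give \eqref{eq:oriented} for every subsequential limit. By Propositions \ref{prop:conf} and \ref{prop:cardy}, each such limit is given by Cardy's formula. This proves (iii).

We have seen that (ii) implies (i) with $\sigma=\sqrt3/4$. In particular the triangular lattice satisfies (iii).

Finally assume (iii). By \eqref{eq:dual}, Cardy's formula also holds for black. Reveal the leftmost crossing of a given color, and consider the unexplored quad on its right. It contains an end $B$ exactly when $Q\setminus B$ has a crossing of that color. As in Lemma \ref{lem:nu}, its limiting law in the coordinate $\varphi_Q$ is therefore determined by Cardy's formula.

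The event $\{N^+\ge k\}$ occurs exactly when $2k$ such steps can be made in succession, alternating black and white and starting with black. Its limiting probability is an iterated integral of these laws, so it is the same as on the triangular lattice. The same holds for $N^-$. Together with the tail bound of Proposition \ref{prop:stable} and with \eqref{eq:HS}, this gives (ii).
\end{proof}

\end{document}
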